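\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb}
\newcommand{\cL}{\mathcal{L}}

\begin{document}
\title{Tight Bounds on Iterative Rounding for Node Connectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Finding a cheapest $k$-node-connected spanning subgraph of an $n$-node graph is a basic network design problem. Iterative rounding attacks it by buying an edge of large value in an extreme point of the standard LP relaxation. How large a value can be guaranteed has remained open: the known examples have values $O(1/\sqrt{k})$, while the known guarantee in terms of $k$ is $\Omega(1/k)$.

We determine the answer for all $n$ and $k$, in graphs and in digraphs. Every non-integral extreme point has a fractional coordinate of value $\Omega\big(1/\min\{\sqrt{k},\sqrt[3]{n-k}\}\big)$, and we construct extreme points that match this bound.

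We also show that a constant value is guaranteed in digraphs with no small deficient sets, which gives a directed counterpart of a theorem of Cheriyan and V\'egh.
\end{abstract}

\section{Introduction}

In the $k$-Connected Subgraph problem we are given a graph or digraph $G=(V,E)$ on $n>k$ nodes with non-negative edge costs, and we look for a cheapest spanning subgraph that is $k$-node-connected. Write $d=n-k$, and let $\delta(X,Y)$ be the set of edges going from $X$ to $Y$ (in a graph, the edges between $X$ and $Y$). The standard relaxation, due to Frank and Jord\'an~\cite{FJ95}, optimizes over
\[
P(G,k)=\big\{x\in[0,1]^E:\ x(\delta(X,Y))\ge |X|+|Y|-d\ \ \text{for all disjoint } X,Y\ne\emptyset\big\}.
\]
The right-hand side equals $k-|V\setminus(X\cup Y)|$. The iterative rounding method repeatedly computes an optimal extreme point and rounds its largest fractional coordinates up to one. Its guarantee is governed by how small these coordinates can be.

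For \emph{edge-connectivity} this question has a clean answer. Jain~\cite{Jain01} proved that in undirected graphs there is always a coordinate of value at least $1/2$. In digraphs, Melkonian and Tardos~\cite{MT04} obtained $1/4$, and Gabow~\cite{Gab07} improved this to $1/3$.

For \emph{node-connectivity} the picture has been incomplete. The value $1/2$ persists in undirected graphs for $k\le 2$~\cite{FJW06}. However, Aazami, Cheriyan and Laekhanukit~\cite{ACL13} constructed extreme points whose values are $O(1/\sqrt{k})$. On the positive side, Cheriyan, Vempala and Vetta~\cite{CVV06} showed that iterative rounding loses a factor $O(\sqrt{n/\varepsilon})$ when $k\le(1-\varepsilon)n$. Fukunaga, Nutov and Ravi~\cite{FNR15} obtained a factor $O(k)$ for undirected graphs with at least roughly $3k$ nodes. To our knowledge, the gap between $\sqrt{k}$ and $k$ has not been narrowed, and no bound depending only on $n-k$ was known.

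Later work went around this obstacle. Cheriyan and V\'egh~\cite{CV14} showed that the value $1/2$ is restored in undirected graphs once all deficient sets with fewer than $k$ nodes are eliminated, and they remarked that they could not prove an analogue for digraphs. Very recently, Belgi and Nutov~\cite{BN26a,BN26b} used a different rounding scheme to obtain constant approximation ratios for all $n$ and $k$, namely $12$ for digraphs and $23$ for graphs. We do not improve these ratios. Our subject is the extreme points of the relaxation.

\subsection{Our results and techniques}

Call a coordinate \emph{fractional} if it lies strictly between $0$ and $1$, and let
\[
\lambda=\min\big\{\sqrt{k},\ \sqrt[3]{n-k}\big\}.
\]
Our main result determines the worst case up to a constant factor, for every pair $(n,k)$.

\begin{theorem}\label{thm:main}
The following statements hold both for graphs and for digraphs.
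\begin{enumerate}
\item Every non-integral extreme point of $P(G,k)$ has a fractional coordinate of value at least $1/(400\lambda)$.
\item If $\lambda\ge3$, then there is a $G$ on $n$ nodes and a non-integral extreme point of $P(G,k)$ all of whose fractional coordinates equal $1/(\lfloor\lambda\rfloor-1)$.
\end{enumerate}
\end{theorem}

Thus the exponent $1/2$ of~\cite{ACL13} is the right one in terms of $k$, while the right exponent in terms of $n$ is $1/3$. We make no attempt to optimize the constant. Theorem~\ref{thm:main} also implies that the worst-case approximation ratio of iterative rounding is $\Theta(\lambda)$ (Corollary~\ref{cor:algorithm}). Finally, the same proof gives a directed counterpart of the theorem of~\cite{CV14}, with a smaller constant (Corollary~\ref{cor:rogue}).

Like Jain~\cite{Jain01}, we describe an extreme point by a forest of tight constraints, and we show that if all values are small then there are more fractional edges than constraints. The difficulty is that an edge can stop covering the constraints along a path of the forest because its far end has entered the separator. Such an edge may be needed to pay for constraints at both of its ends.

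Charging these edges to the $k$ nodes of a separator, in the spirit of~\cite{FNR15}, loses a factor $k$. We gain a square root by observing that the far end never leaves alone: every constraint covered at the far end leaves with it. So a far end that is expensive to pay for takes up many separator nodes, and a far end that takes up few nodes is cheap.

For $k$ close to $n$ we instead count missing edges, as is customary for highly connected graphs~\cite{BK12,BN26b}. Each node misses a total value of less than $n-k$. Hence only a few large paths of the forest can compete for the same far end, and this gives the cube root.

\subsection{Organization of the paper}

Section~\ref{sec:forest} describes extreme points by forests of cuts. Section~\ref{sec:k} develops the counting argument and proves the bound in terms of $k$, and Section~\ref{sec:d} proves the bound in terms of $n-k$. Together they give the first part of Theorem~\ref{thm:main}. Section~\ref{sec:lower} contains the construction for the second part. The uncrossing argument and the proof of Corollary~\ref{cor:algorithm} are given in the Appendix.

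\section{From extreme points to forests of cuts}\label{sec:forest}

Fix a non-integral extreme point $x$ of $P(G,k)$, and let $F=\{e:0<x_e<1\}$. A pair $(X,Y)$ of disjoint node sets is \emph{tight} if $x(\delta(X,Y))=|X|+|Y|-d$. We write $\chi(X,Y)\in\{0,1\}^F$ for the incidence vector of $\delta(X,Y)\cap F$. We begin with a packing property of tight pairs.

\begin{lemma}\label{lem:packing}
Let $(X_1,Y_1),\dots,(X_r,Y_r)$ be tight pairs with $|X_j|\ge2$ for all $j$. Suppose that the sets $X_j$ have a common node, and that the sets $Y_j$ are non-empty and pairwise disjoint. Then $\sum_j(|Y_j|-1)\le d-1$. In particular, $|Y_j|\le d$. The same holds with the roles of the two sides exchanged.
\end{lemma}

\begin{proof}
Let $u$ be the common node. Subtracting the constraint of $(X_j\setminus\{u\},Y_j)$ from the equation of $(X_j,Y_j)$ gives $x(\delta(\{u\},Y_j))\le1$. The constraint of $(\{u\},\bigcup_jY_j)$ then gives $r\ge1+\sum_j|Y_j|-d$. The other case is symmetric.\qed
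\end{proof}

\begin{definition}[Cut]
A \emph{cut} $A$ is a tight pair $(X,Y)$ with $\chi(X,Y)\neq0$. If $|X|\le|Y|$, its \emph{inner side} is $I(A)=X$ and its \emph{outer side} is $O(A)=Y$. Otherwise $I(A)=Y$ and $O(A)=X$. Its \emph{separator} is $V\setminus(X\cup Y)$.

In a digraph, $A$ has type \emph{out} in the first case and type \emph{in} in the second, and these two types are \emph{opposite}. In a graph all cuts have the same type, which we regard as opposite to itself.
\end{definition}

For a cut we have $|X|+|Y|-d\ge1$, so its separator has at most $k-1$ nodes. Moreover, the total value of its edges in $F$ is a positive integer. For cuts of the same type, we write $A\preceq B$ if $I(A)\subseteq I(B)$ and $O(B)\subseteq O(A)$.

The next theorem strengthens the non-crossing bases of~\cite{CVV06}. It also uncrosses pairs whose union has at most $d$ nodes, a device that goes back to Jord\'an~\cite{Jor95} and is used in~\cite{BN26b}. The proof is in Appendix~\ref{app:forest}.

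\begin{theorem}\label{thm:forest}
There is a family $\cL$ of $|F|$ cuts with linearly independent vectors $\chi$, such that for all $A,B\in\cL$:
\begin{enumerate}
\item[(P1)] If $A$ and $B$ have the same type and $I(A)\cap I(B)\ne\emptyset$, then $A\preceq B$ or $B\preceq A$.
\item[(P2)] If $A$ and $B$ have opposite types, $I(A)\cap O(B)\neq\emptyset$ and $O(A)\cap I(B)\ne\emptyset$, then $I(B)\subseteq O(A)$.
\end{enumerate}
\end{theorem}

From now on, cut means member of $\cL$. By (P1), the order $\preceq$ makes $\cL$ a rooted forest, with the larger cuts on top. Incomparable cuts of the same type have disjoint inner sides.

Each edge $uv\in F$ has two \emph{ends}, one at $u$ and one at $v$. The end at $u$ \emph{covers} a cut $A$ if the edge is counted in $\chi(A)$ and $u\in I(A)$. The cuts covered by one end have the same type and form a vertical path of the forest, possibly empty. The highest of them is the \emph{top} of that end. The two ends of an edge cover cuts of opposite types.

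The following lemma is the observation on which both upper bounds rest.

\begin{lemma}\label{lem:exit}
Suppose that one end of an edge has top $C$, that $C$ has a parent $S$, and that the other end covers a cut $B$. Then $I(B)\subseteq O(C)\setminus O(S)$.
\end{lemma}

\begin{proof}
Let the first end be at $u$ and the second at $v$. We have $u\in I(C)\cap O(B)$ and $v\in O(C)\cap I(B)$, so (P2) gives $I(B)\subseteq O(C)$.

The first end does not cover $S$ although $u\in I(S)$. Hence $v\notin O(S)$, and so $I(B)\not\subseteq O(S)$. Since $u\in I(S)\cap O(B)$, property (P2) forces $O(S)\cap I(B)=\emptyset$.\qed
\end{proof}

\section{A bound of $\Omega(1/\sqrt{k})$ for arbitrary connectivity}\label{sec:k}

This section is devoted to the following bound.

\begin{theorem}\label{thm:k}
Some edge $e\in F$ has $x_e\ge1/(400\sqrt{k})$.
\end{theorem}

The plan is as follows. We assume that all fractional values are small, and we let the edges pay for the cuts. Along a long path of the forest, a typical cut is paid for by a single edge, which we mark. Everything else can be paid for with small contributions from many edges. An edge can overspend only if one of its ends is marked and its other end also pays. Lemma~\ref{lem:count} says that $|\cL|<|F|$ as long as such edges are suitably spread out, and Lemma~\ref{lem:exit} will show that they are.

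Let $\tau\ge2$ be an integer to be chosen later, let $K=200\tau$, and assume that
\begin{equation}\label{eq:small}
x_e<1/K\qquad\text{for all }e\in F.
\end{equation}
Then every cut is covered by more than $K$ ends.

For a cut $S$ and a child $C$ of $S$, call an end \emph{entering} if it covers $S$ but not $C$, and \emph{leaving} if it covers $C$ but not $S$. The vector $\chi(S)-\chi(C)$ is $1$ on the edges of entering ends, $-1$ on the edges of leaving ends, and $0$ elsewhere. It is non-zero, and its inner product with $x$ is an integer. We obtain:
\begin{quote}
$(\ast)$ If there is no entering end, then there are more than $K$ leaving ends. If there is no leaving end, then there are more than $K$ entering ends.
\end{quote}

\emph{Big cuts.} A cut is \emph{big} if its inner side has at least $\tau$ nodes, and \emph{small} otherwise. Ancestors of big cuts are big. A \emph{step} is a pair $(C,S)$ of big cuts such that $C$ is the only big child of $S$. The steps join the big cuts into disjoint vertical paths, which we call \emph{tracks}. The lowest cut of a track has either no big child or at least two.

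A step is \emph{balanced} if it has both an entering and a leaving end. In each balanced step we \emph{mark} one leaving end, chosen arbitrarily. An end is \emph{big} if it covers a big cut. Let $m$ be the number of tracks, $M$ the number of marked ends, and $U$ the number of unmarked big ends.

\emph{Small cuts.} A small cut is \emph{rich} if it is the top of at least $K/2$ ends.

\begin{lemma}\label{lem:cuts}
We have $m\le 2U/K$ and $\displaystyle|\cL|\le M+\frac{U}{20}+\sum_{B\text{ rich}}2|I(B)|$.
\end{lemma}

\begin{proof}
For a big cut $S$, count the ends whose lowest big cut is $S$. Subtract one if $S$ is the upper cut of a balanced step, and call the result $a(S)$. The entering ends of a step $(C,S)$ are exactly the ends whose lowest big cut is $S$. Hence $a(S)\ge0$ and $\sum_Sa(S)=U$.

Let $\ell$ be the number of big cuts with no big child, $p$ the number of steps with no leaving end, and $p'$ the number of steps with no entering end. The cuts counted by $\ell$, and the upper cuts of the steps counted by $p$, have $a(S)>K$. So $\ell+p\le U/K$. Each step counted by $p'$ has more than $K$ leaving ends, none of them marked, so $p'\le U/K$. A forest has fewer branching vertices than leaves, so $m\le2\ell\le2U/K$. The number of big cuts is
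\[
m+M+p+p'\le M+3U/K .
\]

Call a small cut a \emph{repeat} if it has the same inner side as one of its children. No end enters from that child, so the child is rich by $(\ast)$. Hence the number of repeats is at most the number of rich cuts.

Now let $R$ be a maximal small cut. The non-repeats in the subtree of $R$ have distinct inner sides, which form a laminar family on $I(R)$. So there are at most $2|I(R)|-1$ of them. It follows that the repeats, together with the subtrees whose root $R$ is rich, contribute at most $\sum_{B\text{ rich}}2|I(B)|$.

If $R$ is not rich, then at least $K/2+1$ of its ends cover its parent, which is their lowest big cut. A big cut $S$ with $r$ such children therefore has $a(S)\ge rK/2$. So at most $2U/K$ maximal small cuts are not rich, and their subtrees contain at most $2\tau\cdot2U/K=U/50$ non-repeats. The lemma follows because $3/K+1/50\le1/20$.\qed
\end{proof}

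A \emph{block} is a track or a rich cut. A track has \emph{weight} $w=1$, and a rich cut $B$ has weight $w(B)=|I(B)|/\tau<1$. An end \emph{belongs} to a block if its top lies in that block. A marked end is \emph{linked} to a block if the other end of its edge belongs to that block.

\begin{lemma}\label{lem:count}
Under~\eqref{eq:small}, it is impossible to split the linked marked ends into two classes such that:
\begin{enumerate}
\item[(a)] at most $K/20$ ends of the first class are linked to any one block, and
\item[(b)] for every track, the sum over the ends of the second class marked in that track of the weights of the blocks they are linked to is at most $K/20$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that there is such a split. A marked end pays $1$, and an unmarked big end pays $1/20$. An end that belongs to a rich cut $B$ pays $w(B)/40$, unless the other end of its edge is in the first class. No other end pays.

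By (a), a rich cut $B$ collects at least
\[
\Big(\frac K2-\frac K{20}\Big)\frac{|I(B)|}{40\tau}=\frac94|I(B)|.
\]
By Lemma~\ref{lem:cuts}, the total payment is thus at least $|\cL|=|F|$.

We now bound the payment from above. Let $t$ be the number of marked ends that are linked to tracks. By (a) and (b), $t\le 2m\cdot K/20\le U/5$.

An edge with a marked end pays $1$ for that end. If its other end is big, that end pays at most $1$, and this happens for at most $t$ edges. If its other end belongs to a rich cut, that end pays only when the marked end is in the second class. By (b), these last payments sum to at most $m\cdot K/800\le U/400$.

Let $N$ be the number of edges of $F$ with no marked end. Each of them pays at most $1/10$. At most $t$ unmarked big ends share their edge with a marked end, so $N\ge(U-t)/2\ge2U/5$. The total payment is at most
\[
|F|-\frac{9}{10}N+\frac U5+\frac U{400}\ \le\ |F|-\frac{3}{10}N .
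\]
Finally, $N>0$. This is clear if $U>0$. If $U=0$, then $m=0$, no end is marked, and $N=|F|$. So the total payment is less than $|F|$, a contradiction.\qed
\end{proof}

To find a split, we give each block a \emph{core} $Z$. The core of a rich cut is its inner side. The core of a track is a fixed set of $\tau$ nodes in the inner side of its lowest cut. In both cases $|Z|$ is $\tau$ times the weight of the block.

\begin{lemma}\label{lem:cores}
If the marked end of a step $(C,S)$ is linked to a block with core $Z$, then $Z\subseteq O(C)\setminus O(S)$. Consequently:
\begin{enumerate}
\item[(i)] The cores arising in this way from different steps of one track are pairwise disjoint, and they avoid the outer side of the highest cut of that track.
\item[(ii)] Different marked ends linked to the same block are marked in different tracks, and the highest cuts of these tracks have pairwise disjoint inner sides.
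\end{enumerate}
\end{lemma}

\begin{proof}
The core $Z$ is contained in the inner side of every cut of its block, so the first claim follows from Lemma~\ref{lem:exit}. Outer sides shrink as we move up a track, which gives (i).

For (ii), let $(C_1,S_1)$ and $(C_2,S_2)$ be two such steps. They have the same type, namely the one opposite to that of the block. If $S_1\prec S_2$, then $S_1\preceq C_2$, because $C_2$ is the only big child of $S_2$. This gives $Z\subseteq O(C_2)\subseteq O(S_1)$, a contradiction. So $S_1$ and $S_2$ are incomparable, and they lie in different tracks.

A big cut below the highest cut of a track either lies in that track or lies below all of it. Hence the highest cuts of the two tracks are incomparable as well, and (P1) finishes the proof.\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:k}]
Let $\tau=\max\{2,\lceil\sqrt{k/5}\,\rceil\}$, so that $K\le400\sqrt{k}$, and suppose that~\eqref{eq:small} holds. Consider a marked end linked to a block with core $Z$, and let $T$ be the highest cut of the track in which it is marked. Put the end in the first class if more than half of $Z$ lies in $I(T)$, and in the second class otherwise.

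By Lemma~\ref{lem:cores}(ii), at most one end of the first class is linked to each block, so (a) holds.

For an end of the second class, Lemma~\ref{lem:cores}(i) shows that at least half of $Z$ lies in the separator of $T$. The cores arising from one track are disjoint, and this separator has fewer than $k$ nodes. So their total size is less than $2k$, and their total weight is less than $2k/\tau\le10\tau=K/20$. Thus (b) holds too, contradicting Lemma~\ref{lem:count}.\qed
\end{proof}

When there are no small deficient sets, the dependence on $k$ disappears.

\begin{corollary}\label{cor:rogue}
Suppose that, in the subgraph formed by the edges with $x_e=1$, every non-empty set of fewer than $k$ nodes has at least $k$ out-neighbours and at least $k$ in-neighbours outside itself. Then some edge $e\in F$ has $x_e\ge1/400$.
\end{corollary}

\begin{proof}
For $k=1$ this is Theorem~\ref{thm:k}, so let $k\ge2$. Suppose that a cut has fewer than $k$ inner nodes, and let $s$ be the size of its separator. By the hypothesis, at least $k-s$ edges of value one are counted in its constraint. Tightness then leaves no room for an edge of $F$, which is impossible. So every inner side has at least $k$ nodes.

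Take $\tau=2$ and suppose that~\eqref{eq:small} holds. All cuts are big, and we may give each track a core of $k$ nodes. The proof of Lemma~\ref{lem:cores} is unaffected. Split the ends as in the proof of Theorem~\ref{thm:k}. Each end of the second class now accounts for at least $k/2$ nodes of a separator with fewer than $k$ nodes, so each track has at most one such end. This contradicts Lemma~\ref{lem:count}.\qed
\end{proof}

\section{A bound of $\Omega(1/\sqrt[3]{n-k})$ for highly connected graphs}\label{sec:d}

We keep the notation of Section~\ref{sec:k} and prove the second half of the upper bound.

\begin{theorem}\label{thm:d}
Some edge $e\in F$ has $x_e\ge1/(400\sqrt[3]{d})$.
\end{theorem}

This time we split the marked ends by the size of the cut they leave. Only a few large cuts can have the same node in their outer sides. On the other hand, while a track still has a small inner side, its outer side cannot have lost many nodes.

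\begin{proof}
Let $\tau=\max\{2,\lceil\sqrt[3]{d/90}\,\rceil\}$, so that $K\le400\sqrt[3]{d}$, and suppose that~\eqref{eq:small} holds. Let $h=1+d/(10\tau)$. Put the linked marked end of a step $(C,S)$ in the first class if $|I(C)|>h$, and in the second class otherwise.

Fix a block and a node $v$ of its core. Let $C_1,\dots,C_r$ be the lower cuts of the steps whose marked ends are in the first class and are linked to this block. These cuts have the same type. By Lemma~\ref{lem:cores}, their inner sides are pairwise disjoint and their outer sides all contain $v$. Moreover, $|O(C_j)|\ge|I(C_j)|\ge2$. Lemma~\ref{lem:packing} gives
\[
r(h-1)\le\sum_j\big(|I(C_j)|-1\big)\le d-1 .
\]
So $r<10\tau=K/20$, and (a) holds.

Now fix a track with at least one end of the second class, and consider the steps in which these ends are marked. Let $C'$ and $C''$ be the lower cuts of the lowest and of the highest of these steps. Apart from the core arising at the highest step, the cores are disjoint subsets of $O(C')\setminus O(C'')$.

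Since $|I(C')|\ge2$, Lemma~\ref{lem:packing} gives $|O(C')|\le d$. Since $C''$ is a cut, we have $|O(C'')|\ge d+1-|I(C'')|\ge d+1-h$. So these cores have total size at most $h-1$. Including the highest step, the total weight is at most
\[
\frac{h-1}{\tau}+1=\frac{d}{10\tau^2}+1\le9\tau+1\le\frac K{20}.
\]
Thus (b) holds too, contradicting Lemma~\ref{lem:count}.\qed
\end{proof}

\section{Extreme points with small values}\label{sec:lower}

We now show that both bounds are attained, by a single construction. The lower bound in terms of $k$ is due to~\cite{ACL13}. What we need in addition is control over $n-k$, and a version for digraphs.

\begin{theorem}\label{thm:lower}
Let $K\ge2$ be an integer, let $k\ge K^2+3$, and let $n-k\ge K^3+K+2$. There are a simple graph and a simple digraph on $n$ nodes for which $P(G,k)$ has a non-integral extreme point with all coordinates in $\{1/K,1\}$.
\end{theorem}

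Let $L=K^2-K+1$. We build $G$ from \emph{base edges}, which get value $1$, and \emph{links}, which get value $1/K$.
\begin{itemize}
\item There are $K$ cliques $R_i=\{u_{i,0},\dots,u_{i,L}\}$, for $1\le i\le K$, and $L$ further nodes $v_1,\dots,v_L$.
\item The remaining $n-K(L+1)-L\ge k+1$ nodes form a clique $Q$. It contains a node $q$ and three sets $W_0,W_1,W_2$, all four disjoint, with $|W_0|=k-K^2-3$, $|W_1|=K+1$ and $|W_2|=L+1$.
\item Base edges join every $u_{i,j}$ to $W_0\cup W_1$, and every $v_l$ to $W_0\cup W_2$. For $l\ge1$, a base edge also joins $u_{i,l}$ to $v_l$. The edges of the cliques are base edges.
\item Identify the indices $2,\dots,L$ with the pairs $(i,t)$, where $1\le i\le K$ and $1\le t\le K-1$. In clique $i$, give the index $(i,t)$ colour $t$, and give every other index in $\{1,\dots,L\}$ colour $0$. If $l_1<\dots<l_s$ are the indices of colour $t$ in clique $i$, add the links
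\[
u_{i,0}v_{l_1},\quad u_{i,l_1}v_{l_2},\quad\dots,\quad u_{i,l_{s-1}}v_{l_s},\quad u_{i,l_s}q .
\]
We call these links the \emph{thread} $(i,t)$.
\end{itemize}
Thus $u_{i,0}$ has $K$ links, every other node of $R_i$ has one link, and every $v_l$ has one link from each $R_i$.

For the digraph, replace each base edge by two opposite arcs, and direct each link away from $R_i$. Then add the arcs $qu_{i,0}$ and $v_lq$, for all $i$ and $l$, as further base arcs.

Let $x$ be the resulting vector. The next two lemmas show that it is feasible and that it is extreme.

\begin{lemma}\label{lem:feasible}
The vector $x$ belongs to $P(G,k)$.
\end{lemma}

\begin{proof}
We show that every node $z\notin Q$ can send $k$ units of flow to $Q$, and in the digraph can also receive $k$ units from $Q$. The flow respects the edge capacities $x$, and every node other than $z$ carries at most one unit.

Let $z\in R_i$. It sends one unit to each of the $k-1-L$ nodes of $W_0\cup W_1$, and one unit to every other node of $R_i$. Each node of $R_i$, including $z$, then passes on one unit as follows. The node $u_{i,0}$ sends $1/K$ along each of its links. For $l\ge1$, the node $u_{i,l}$ sends $1/K$ along its link and $1-1/K$ to $v_l$. In this way $q$ and each $v_l$ receive one unit, and the nodes $v_l$ forward their units to distinct nodes of $W_2$. The total is $k$.

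Let $z=v_l$. It receives one unit from each of the $k-1-K$ nodes of $W_0\cup W_2$. It receives $K$ more units through the nodes $u_{i,l}$, from distinct nodes of $W_1$. The last node of $W_1$ sends $1/K$ to the other endpoint of each link of $v_l$, and this flow continues along the link. The total is again $k$.

In the graph these flows can be reversed. In the digraph, the other directions use base arcs only:
\begin{itemize}
\item A node of $R_i$ receives $k-1-L$ units from $W_0\cup W_1$. It receives $L$ units from $W_2$, through the arcs $v_lu_{i,l}$, and one unit through the arc $qu_{i,0}$.
\item A node $v_l$ sends $k-1-K$ units to $W_0\cup W_2$. It sends $K$ units to $W_1$, through the nodes $u_{i,l}$, and one unit to $q$.
\end{itemize}

Now let $X,Y$ be disjoint and non-empty, and let $S=V\setminus(X\cup Y)$. If $X$ misses $Q$, then each path of the flow from a node of $X$ to $Q$ meets $S$ or uses an edge of $\delta(X,Y)$. So $x(\delta(X,Y))+|S|\ge k$. The case in which $Y$ misses $Q$ is symmetric. Finally, if $a=|X\cap Q|$ and $b=|Y\cap Q|$ are both positive, then $x(\delta(X,Y))\ge ab\ge a+b-1\ge k-|S|$.\qed
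\end{proof}

\begin{lemma}\label{lem:extreme}
There is a family of tight pairs whose equations, together with the equations $x_e=1$ for the base edges, have $x$ as their only solution.
\end{lemma}

\begin{proof}
For $0\le j\le L$, let $X_{i,j}=\{u_{i,0},\dots,u_{i,j}\}$. Its out-neighbours along base edges are $W_0\cup W_1$, the other $L-j$ nodes of $R_i$, and $v_1,\dots,v_j$. These are $k-1$ nodes. Pair $X_{i,j}$ with the set of all remaining nodes. This pair contains exactly one link from each of the $K$ threads of clique $i$, so it is tight.

Similarly, $v_l$ has $k-1$ in-neighbours along base edges. The pair going from the remaining nodes to $\{v_l\}$ contains the $K$ links of $v_l$, so it is tight as well.

Let $y$ be a solution of these equations. Comparing the equations of $X_{i,l-1}$ and $X_{i,l}$ shows that the link from $R_i$ to $v_l$ has the same value as the link at $u_{i,l}$. So $y$ is constant on each thread $(i,t)$, say with value $y_{i,t}$. The equation of $v_1$ reads $\sum_{i'}y_{i',0}=1$. The equation of the node with index $(i,t)$ reads
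\[
y_{i,t}+\sum_{i'\ne i}y_{i',0}=1 .
\]
Hence $y_{i,t}=y_{i,0}$ for all $i$ and $t$. The equation of $X_{i,0}$ now gives $y_{i,t}=1/K$.\qed
\end{proof}

Lemmas~\ref{lem:feasible} and~\ref{lem:extreme} prove Theorem~\ref{thm:lower}. It remains to assemble the pieces.

\begin{proof}[of Theorem~\ref{thm:main}]
The first part follows from Theorems~\ref{thm:k} and~\ref{thm:d}. For the second part, let $K=\lfloor\lambda\rfloor-1\ge2$. Then $K^2+3\le(K+1)^2\le k$ and $K^3+K+2\le(K+1)^3\le n-k$, so Theorem~\ref{thm:lower} applies.\qed
\end{proof}

Consider the following form of iterative rounding. First fix all edges of cost zero to one. In each round, compute an optimal extreme point subject to the edges fixed so far. Then fix to one all edges of value one and all edges of maximum fractional value. Stop when the extreme point is integral. The next corollary is proved in Appendix~\ref{app:algorithm}.

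\begin{corollary}\label{cor:algorithm}
For all $n>k\ge1$, the worst-case approximation ratio of this algorithm is $\Theta(\lambda)$, both in graphs and in digraphs.
\end{corollary}

\appendix

\section{Proof of Theorem~\ref{thm:forest}}\label{app:forest}

Call a pair $(X,Y)$ of disjoint sets \emph{admissible} if both sets are non-empty or if $|X|+|Y|\le d$. The inequality $x(\delta(X,Y))\ge|X|+|Y|-d$ holds for every admissible pair. The \emph{corners} of $A=(X,Y)$ and $A'=(X',Y')$ are
\[
A\wedge A'=(X\cap X',\,Y\cup Y'),\qquad A\vee A'=(X\cup X',\,Y\cap Y').
\]
We say that $A$ and $A'$ are \emph{comparable} if $X\subseteq X'$ and $Y'\subseteq Y$, or vice versa.

Every edge is counted at least as often in $\delta(A)$ and $\delta(A')$ together as in the two corners together. The right-hand sides of the two pairs have the same sum as those of the two corners. So if $A$ and $A'$ are tight and both corners are admissible, then both corners are tight and
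\begin{equation}\label{eq:uncross}
\chi(A)+\chi(A')=\chi(A\wedge A')+\chi(A\vee A').
\end{equation}

Let $\mathcal T$ be the set of tight admissible pairs. Since $x$ is extreme, the vectors $\chi(A)$ with $A\in\mathcal T$ span $\mathbb R^F$. Their cone is full-dimensional, so it contains a vector $c=\sum_Ay^0_A\chi(A)$, with $y^0\ge0$, that lies in no proper subspace spanned by some of these vectors.

Let $g(X,Y)=|X|-|Y|$. Among all $y\in\mathbb R_{\ge0}^{\mathcal T}$ with $\sum_Ay_A\chi(A)=c$ and $\sum_Ay_A=\sum_Ay^0_A$, choose one that maximizes $\sum_Ay_A\,g(A)^2$. This is possible by compactness.

We claim that any two pairs $A,A'$ in the support of $y$ with admissible corners are comparable. Otherwise $g(A\wedge A')<\min\{g(A),g(A')\}$, while $g(A\wedge A')+g(A\vee A')=g(A)+g(A')$. Move a small equal amount of weight from $A$ and $A'$ to the two corners. By~\eqref{eq:uncross} this keeps $y$ feasible, and it increases the objective, a contradiction. In a graph, exchanging the two sides of a pair changes neither $\chi$ nor $g^2$. There the claim therefore also holds after exchanging the sides of either pair.

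By the choice of $c$, the vectors of the support of $y$ span $\mathbb R^F$. Let $\cL$ be a subfamily of the support whose vectors form a basis. Its members are cuts, and $|\cL|=|F|$.

\emph{Property (P1).} By the symmetry between the two sides, we may assume that $A=(I(A),O(A))$ and $B=(I(B),O(B))$. The corner $A\wedge B$ has non-empty sides. So does $A\vee B$, unless $O(A)\cap O(B)=\emptyset$. In that case it suffices to show that $|I(A)\cup I(B)|\le d$.

If both inner sides have at least two nodes, then Lemma~\ref{lem:packing} gives $|O(A)|+|O(B)|\le d+1$. Hence
\[
|I(A)\cup I(B)|\le|O(A)|+|O(B)|-1\le d .
\]
If, say, $|I(A)|=1$, then the union is $I(B)$. Either $|I(B)|=1\le d$, or $|I(B)|\le|O(B)|\le d$ by Lemma~\ref{lem:packing}. So both corners are admissible, and $A$ and $B$ are comparable.

\emph{Property (P2).} Again by symmetry, we may write the two cuts as $(I(A),O(A))$ and $(O(B),I(B))$. By hypothesis both corners have non-empty sides, so the pairs are comparable. One possibility is that $I(A)\subseteq O(B)$ and $I(B)\subseteq O(A)$, as desired. The other is that $O(B)\subseteq I(A)$ and $O(A)\subseteq I(B)$. Then
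\[
|O(B)|\le|I(A)|\le|O(A)|\le|I(B)|\le|O(B)|,
\]
so $I(B)=O(A)$, and the conclusion holds here too.\qed

\section{Proof of Corollary~\ref{cor:algorithm}}\label{app:algorithm}

Fixing edges to one restricts the LP to a face of $P(G,k)$, so every round uses an extreme point of $P(G,k)$. By Theorem~\ref{thm:main}, every edge fixed in a round has value at least $1/(400\lambda)$. The current solution remains feasible when these edges are raised to one. Hence the optimal LP cost of the unfixed edges drops by at least a $1/(400\lambda)$ fraction of the cost of the newly fixed edges. Summing over the rounds, the output costs at most $400\lambda$ times the LP optimum.

For the lower bound we may assume that $\lambda\ge3$. Take the instance of Theorem~\ref{thm:lower} with $K=\lfloor\lambda\rfloor-1$. Give the base edges cost zero. Give each link a cost equal to the number of pairs from the proof of Lemma~\ref{lem:extreme} that contain it.

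Once the base edges are fixed, the objective is the sum of the left-hand sides of the constraints of these pairs. By Lemma~\ref{lem:extreme}, $x$ is therefore the unique optimum. The first round fixes all links, and so it pays $K$ times the LP optimum.

Belgi and Nutov~\cite{BN26b} proved that the integrality gap of $P(G,k)$ is at most $23$ for simple graphs and at most $12$ for simple digraphs. So the algorithm pays at least $K/23$ times the cost of an optimal solution.\qed

\end{document}
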